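\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\ft{\mathfrak{t}}
\def\X{\mathcal{X}}
\def\M{\mathcal{M}}
\def\Q{\mathcal{Q}}
\def\R{\mathcal{R}}
\def\HH{\mathcal{H}}
\def\OO{\mathcal{O}}
\def\dbar{\overline{\partial}}
\def\tN{\widetilde{N}}
\def\ms{\medskip\noindent}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title{Vector Fields, Weighted Cones and the Localization of Hodge Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $V$ be a holomorphic vector field with nonempty zero set $Z$ on a compact K\"ahler manifold $X$. Carrell and Lieberman \cite{CL1,CL2} proved that the hypercohomology of the Koszul complex of $V$ has an increasing filtration $F$ whose associated graded algebra is $H^*(X,\Omega^*)$. The Koszul complex is exact away from $Z$, but the subcomplexes which define $F$ are not. So their theorem computes at the zeros only the sums $\sum_p h^{p,p+s}(X)$, and not the Hodge numbers themselves.

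More is known when a torus acts. If $V$ generates a $\C^*$-action, the main theorem of Carrell, Kaveh and Puppe \cite{CKP} identifies the Koszul cohomology with a specialization of equivariant cohomology and with the cohomology of $Z$. It gives $\sum_p h^{p,p+s}(X)=\sum_p h^{p,p+s}(Z)$. In this case the individual Hodge numbers are given by Frankel's formula \cite{Frankel}, as refined in \cite{CS,Fujiki2}. If instead $V$ has one zero and is rescaled by a $\C^*$-action, Akyildiz and Carrell \cite{AC1,AC2} (see also \cite{ACLS}) showed that $H^*(X,\C)$ is the coordinate ring of the zero scheme, graded by weight. This has been extended to equivariant cohomology and larger groups in \cite{BC,HR,Rychlewicz}. All these results need a torus, and there may be none. For example, there is a Fano threefold whose connected automorphism group is the additive group \cite{Prokhorov}.

In this note we treat an arbitrary vector field with zeros, and we localize each group $H^q(X,\Omega^p)$ separately. We construct a \emph{decreasing} filtration $G$ of the Koszul cohomology from the germ of $V$ along $Z$, and prove that it is opposite to $F$. Its graded pieces depend only on leading terms. To describe them, write $V=S+N$ with $S$ semisimple and $N$ nilpotent. Let $Y_i$ be the components of the zero set of $S$, and let $2\nu_i$ be their Morse indices. The leading term of $N|_{Y_i}$ is a vector field on a kind of weighted normal cone $W_{i,0}$ to $Z\cap Y_i$. Its logarithmic Koszul cohomology is graded by weight, and we show that
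$$H^q(X,\Omega^p)\cong\bigoplus_i H^{q-p}(W_{i,0})_{p-\nu_i}.$$
No assumption is made on $Z$, which may be singular, nonreduced and of any dimension. The full statement, Theorem \ref{main}, contains the theorem of \cite{CKP} and the refined Frankel formula. It also gives the presentation of Akyildiz and Carrell under a hypothesis on a finite jet of $V$ at one point, with no $\C^*$-action on $X$.

The main step is to supply the missing torus. We show that $X$ degenerates to a space on which the limit of $N$ is rescaled by $\C^*$, and that all zeros of this limit lie in an open set which can be built from the germ of $N$ along its zeros. The weight argument of \cite{AC1,ACLS} can then be applied to Steenbrink's relative logarithmic forms \cite{Steenbrink}. In general the cones have to be resolved. We do not know whether this can always be avoided when $Z$ is finite (Remark \ref{question}).

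\section{The Koszul Complex and the Jordan Decomposition}

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, and $V$ is a holomorphic vector field with zero set $Z\neq\emptyset$. The Koszul complex $K(X,V)$ has $\Omega^p_X$ in degree $-p$ and differential $i_V$. Its hypercohomology $H^s(X,V)$ is the cohomology of $A(X)=\bigoplus A^{p,q}(X)$, graded by $s=q-p$, with differential $\dbar-i_V$. Let $F_pH^s(X,V)$ consist of the classes represented by forms of holomorphic degree at most $p$.

\begin{Th}[\cite{CL1,CL2}]\label{CL}
There are isomorphisms
$$F_pH^s(X,V)/F_{p-1}H^s(X,V)\cong H^{p,p+s}(X),$$
compatible with products.
\end{Th}

We will also need the structure of the automorphism group.

\begin{Th}[\cite{Fujiki1,Lieberman}]\label{FL}
The holomorphic vector fields on $X$ which have a zero form the Lie algebra of a connected linear algebraic group $\Gamma$. The action extends to a meromorphic map $\overline\Gamma\times X\dashrightarrow X$, where $\overline\Gamma$ is a projective compactification. The contraction of a K\"ahler form with such a vector field is $\dbar$-exact.
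\end{Th}

In particular, stabilizers in $\Gamma$ are algebraic and act algebraically on jets. Let $V=S+N$ be the Jordan decomposition in the Lie algebra of $\Gamma$. We call $V$ \emph{nilpotent} if $S=0$. The flow of $N$ extends to a meromorphic map $\PP^1\times X\dashrightarrow X$.

Let $T_\C\subset\Gamma$ be the smallest torus whose Lie algebra contains $S$, and let $T$ be its maximal compact subgroup. This torus commutes with $N$. The zero set of $S$ is the manifold $Y=X^T$, with components $Y_i$, and $Z$ is the zero set of $N|_Y$. At a point of $Z$, the Jordan decomposition of $V$ acting on jets is $S+N$. Thus the germs of $S$, $N$ and $Y$ along $Z$ are determined by the germ of $V$.

The eigenvalues $\mu$ of $S$ on the normal bundle of $Y_i$ are the nonzero eigenvalues of the linear part of $V$ along $Z\cap Y_i$. Fix $c\in\C$ such that $\mathrm{Re}(c\mu)\neq0$ for all of them. Let $\nu_i$ be the number of those with $\mathrm{Re}(c\mu)<0$, counted with multiplicity.

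\begin{Prop}\label{restrict}
Restriction is an algebra isomorphism $H^*(X,V)\to\bigoplus_i H^*(Y_i,N)$.
\end{Prop}

\begin{proof}
Both Koszul complexes are exact off $Z$. Near $z\in Z$ choose coordinates $(v,w)$ with $Y=\{w=0\}$. Then $K(X,V)$ is the Koszul complex of the functions $Vv_a$ and $Vw_b$. Since $V$ is tangent to $Y$, we have $Vw=Mw$ for a holomorphic matrix $M$. The matrix $M(z)$ is the linear part of $V$ on the conormal space, so it is invertible. Hence the $Vw_b$ are a regular sequence generating the ideal of $Y$. It follows that $K(X,V)\to K(Y,N)$ is a quasi-isomorphism.
\end{proof}

\section{Remarks on Equivariant and Logarithmic Forms}

This section collects two standard tools in the form we need.

Let $H_T^{*,*}(X)$ be the equivariant Dolbeault cohomology. It is a free module over $\C[\ft]$, the ring of polynomials on the Lie algebra of $T_\C$, and its fibre at the origin is $H^{*,*}(X)$. It is isomorphic to $H^*_T(X,\C)$, compatibly with restriction to invariant submanifolds \cite{Frankel,Lillywhite,Teleman}.

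Give a variable $u$ the bidegree $(1,1)$, and let $\HH_S(X)=\bigoplus H_S^{p,q}(X)$ be the cohomology of $A(X)[u]$ with differential $\dbar-u\,i_S$. Filter $\HH_S(X)/(u-1)$ by the images $F_p$ of $\bigoplus_{j\le p}H_S^{j,*}(X)$.

\begin{Prop}\label{morse}
$(1)$ Restricting polynomials to the line $\C S$ gives an isomorphism $H_T^{*,*}(X)\otimes_{\C[\ft]}\C[u]\cong\HH_S(X)$.

\ms $(2)$ Restricting to $Y$, setting $u=1$ and projecting gives an isomorphism
$$F_p\longrightarrow\bigoplus_i\ \bigoplus_{j\le p-\nu_i}H^{j,*}(Y_i).$$
\end{Prop}

\begin{proof}
The surjection $H_T^{*,*}(X)\to H^{*,*}(X)$ factors through $\HH_S(X)$. By the long exact sequence for multiplication by $u$, it follows that $u$ is injective on $\HH_S(X)$ with cokernel $H^{*,*}(X)$. The graded Nakayama lemma gives (1).

For (2), take the element of $\mathrm{Lie}(T)$ on which the normal weights have the values $\sqrt{-1}\,\mathrm{Re}(c\mu)$. With a suitable sign, its Hamiltonian is a Morse--Bott function with critical manifolds $Y_i$ of index $2\nu_i$ \cite{Frankel}. Number the $Y_i$ so that the critical values do not decrease, and let $\epsilon_i$ be the equivariant Euler class of the negative normal bundle of $Y_i$.

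The function is equivariantly perfect \cite{Kirwan}. Hence for each $\beta\in H^*(Y_i)$ there is $\alpha_\beta\in H_T^*(X)$ which restricts to $\epsilon_i\beta$ on $Y_i$ and to $0$ on $Y_l$ for $l<i$. Any such classes form a $\C[\ft]$-basis when $\beta$ runs through homogeneous bases of the $H^*(Y_i)$. If $\beta$ has type $(j,j')$, we replace $\alpha_\beta$ by its component of type $(j+\nu_i,j'+\nu_i)$.

Then the $\alpha_\beta$ with $j+\nu_i\le p$ give a basis of $F_p$, in which the map of (2) is block triangular. Its $i$-th diagonal block is induced by multiplication by $\epsilon_i(S)$. This class is a nonzero constant plus classes of type $(a,a)$ with $a>0$, so the block is invertible.
\end{proof}

We turn to logarithmic forms. A \emph{model} of $X$ is a complex manifold $W$ with a $\C^*$-action, a holomorphic function $\lambda$, and an equivariant identification $\{\lambda\neq0\}=X\times\C^*$. Here $\lambda$ is the second coordinate, and $\C^*$ acts by multiplication on the second factor. We require the \emph{special fibre} $W_0=\{\lambda=0\}$ to have simple normal crossings, multiplicities being allowed. A \emph{morphism} of models is a holomorphic map which is the identity on $X\times\C^*$. Put
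$$\Omega^p_{W/\C}=\Omega^p_W(\log W_0)\Big/\frac{d\lambda}{\lambda}\wedge\Omega_W^{p-1}(\log W_0).$$
These sheaves are locally free. A vector field which annihilates $\lambda$ is tangent to every component of $W_0$, so it acts on them by contraction.

We will produce models by resolving a space together with the divisor $\lambda=0$. We always use functorial resolution \cite{BM,Wlodarczyk}. Thus nothing is changed over $\lambda\neq0$, and group actions and vector fields lift.

\begin{Prop}\label{log}
A proper morphism of models $f:W'\to W$ induces isomorphisms $H^q(W,\Omega^p_{W/\C})\cong H^q(W',\Omega^p_{W'/\C})$.
\end{Prop}

\begin{proof}
We have
\begin{equation}\label{EV}
Rf_*\Omega^p_{W'}(\log W_0')=\Omega^p_W(\log W_0).
\end{equation}
For algebraic varieties this is due to Esnault and Viehweg \cite{EV}; see \cite[Theorem 31.1]{MP}. The analytic case reduces to it as follows. A blow-up of a smooth centre in $W_0$ having normal crossings with $W_0$ is locally algebraic, so it satisfies (\ref{EV}). By \cite{Hironaka}, locally over $W$ there are maps
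$$W'''\stackrel{h}{\longrightarrow}W''\stackrel{g}{\longrightarrow}W'\stackrel{f}{\longrightarrow}W$$
such that $fg$ and $gh$ are composites of such blow-ups. On direct images to $W$, the maps $g^*f^*$ and $h^*g^*$ are isomorphisms. Hence so are $g^*$ and $f^*$.

The relative statement follows by induction on $p$ from the exact sequences $0\to\Omega^{p-1}_{W/\C}\to\Omega^p_W(\log W_0)\to\Omega^p_{W/\C}\to0$.
\end{proof}

Let $A(W)$ be the algebra of smooth $(0,q)$-forms with values in the sheaves $\Omega^p_{W/\C}$. Say that such a form $\alpha$ has \emph{weight} $k$ if
$$g^*\alpha=g^{p-k}\alpha\qquad\mbox{for all }g\in S^1\subset\C^*.$$
The forms of weight $k$ span a subspace $A(W)_k$, which is a natural direct summand by averaging over $S^1$. Weights add under products, and $\lambda$ has weight $-1$. We write $r:A(W)\to A(X)$ for restriction to the fibre $\lambda=1$.

\section{Rescaling a Nilpotent Vector Field}

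Consider the vector field $\tN=\lambda^{-1}N$ on $X\times\C^*$. We want a model on which it has a limit as $\lambda\to0$.

\begin{Def}
A model $W$ of $X$ is a \emph{rescaling} of $N$ if the following conditions hold.

\ms (R1) The projection to $X$ extends to a holomorphic map $e:W\to X$, and $\tN$ extends to a holomorphic vector field on $W$.

\ms (R2) If $(x_k,\lambda_k)\in X\times\C^*$, $\lambda_k\to0$, and the curves $\tau\mapsto\exp(\tau N/\lambda_k)x_k$ are equicontinuous at $\tau=0$, then a subsequence of $(x_k,\lambda_k)$ converges in $W$.
\end{Def}

Conversely, the curves of any sequence $w_k$ converging in $W$ are equicontinuous at $0$, since they are $e(\exp(\tau\tN)w_k)$. An algebraic test for (R2) is given in Proposition \ref{test}.

Let $K(W)$ be the Koszul complex $(\Omega^*_{W/\C},i_{\tN})$. Contraction with $\tN$ preserves weights. We write $H^s(W)_k$ for the cohomology of $(A(W)_k,\dbar-i_{\tN})$, and $H^s(W_0)_k$ for the weight $k$ part of the hypercohomology of $K(W)/\lambda K(W)$. The latter involves only the restriction of $\tN$ to $W_0$, which we regard as the leading term of $N$. There is a long exact sequence
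\begin{equation}\label{les}
\cdots\to H^s(W)_{k+1}\stackrel{\lambda}{\longrightarrow}H^s(W)_k\to H^s(W_0)_k\to\cdots.
\end{equation}
Define
$$G^kH^s(X,N)=\mathrm{image}\big(r:H^s(W)_k\to H^s(X,N)\big).$$
Since $r\lambda=r$, this is a decreasing filtration, and clearly $G^kG^l\subset G^{k+l}$.

These constructions are local along the zero set $Z(N)$. Indeed, $(Nf)\circ e=\lambda\tN(f\circ e)$ for every local function $f$, so $e(W_0)\subset Z(N)$. If $U$ is a neighbourhood of $Z(N)$, then $W$ is the union of $e^{-1}(U)$ and $X\times\C^*$, and $K(W)$ is exact outside $e^{-1}(Z(N))$. Finally, the points $x_k$ in (R2) approach $Z(N)$, by Cauchy's estimate.

\begin{Prop}\label{unique}
The algebras $H^*(W)_*$ and $H^*(W_0)_*$ and the filtration $G$ do not depend on the rescaling.
\end{Prop}

\begin{proof}
Let $W$ and $W'$ be rescalings. The closure $\Delta$ of $X\times\C^*$ in $W\times_{X\times\C}W'$ is analytic, and it is preserved by $\C^*$ and by $\tN$. By (R2) and its converse, a sequence in $X\times\C^*$ which converges in one of $W,W'$ has a subsequence converging in the other. Hence $\Delta$ is proper over both. A resolution of $\Delta$ is thus a model which carries $\tN$ and has proper morphisms to $W$ and $W'$. Filter the Koszul complexes by $p$, and apply Proposition \ref{log} and (\ref{les}).
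\end{proof}

The next theorem shows that rescalings exist, and that one of them can be completed without adding zeros.

\begin{Th}\label{exist}
There is a model $\X$ of $X$ with the following properties.

\ms $(a)$ The function $\lambda:\X\to\C$ is proper, and the identity of $X\times\C^*$ is a bimeromorphic map from $X\times\C$ to $\X$.

\ms $(b)$ The vector fields $S$ and $\tN$ extend to $\X$.

\ms $(c)$ The zeros of $\tN$ lie in a $\C^*$-invariant open set $W\subset\X$ which is a rescaling of $N$.
\end{Th}

\begin{proof}
We take limits of the graphs of the trajectories of $\tN$, and then forget part of each limit.

\ms\emph{Step 1: limits of graphs.}
Let $\Phi:\PP^1\times X\dashrightarrow X$ extend the flow of $N$. Its indeterminacy locus is $\{\infty\}\times(X\setminus X')$, where $X'$ is a dense Zariski open set invariant under $T_\C$ and the flow. For $(x,\lambda)\in X'\times\C^*$, let $C_{x,\lambda}\subset\PP^1\times X$ be the graph of $\tau\mapsto\Phi(\tau/\lambda,x)$.

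The total space of this family has analytic closure over $X\times\C$. By geometric flattening \cite{Barlet}, the family defines a meromorphic map from $X\times\C$ to the cycle space $\mathcal B$ of $\PP^1\times X$. Hence the closure of the set of pairs $(\lambda,C_{x,\lambda})$ in $\C\times\mathcal B$ is an irreducible analytic set, proper over $\C$. Let $\M$ be its normalization.

For $m\in\M$, the cycle $C_m$ has degree one over $\PP^1$. Therefore
$$C_m=\mathrm{graph}(\gamma_m)+\sum_j\{\tau_j\}\times B_j,$$
where $\gamma_m:\PP^1\to X$ is holomorphic, the $\tau_j$ are distinct, and the $B_j$ are nonzero effective $1$-cycles. Call the $\tau_j$ the \emph{bubble points} of $m$. If $\lambda(m)\neq0$, continuity of the flow shows that there is no finite bubble point and that $\gamma_m(\tau)=\exp(\tau N/\lambda)\gamma_m(0)$.

Let $\mathcal D\subset\M\times\C$ be the set of $(m,\tau)$ such that $\tau$ is not a bubble point of $m$. It is open, by semicontinuity of fibre dimension. Over $\mathcal D$ the universal cycle maps properly and bijectively onto a normal space. So $\gamma_m(\tau)$ is holomorphic on $\mathcal D$.

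\ms\emph{Step 2: a holomorphic function which detects bubbles.}
Fix a K\"ahler form $\omega$, and write $i_N\omega=\sqrt{-1}\,\dbar\psi$ by Theorem \ref{FL}. On a coordinate ball $U$ where $\omega=\sqrt{-1}\,\partial\dbar\phi$, the function $\theta=\psi-N\phi$ is holomorphic. In particular $\psi$ is holomorphic on the compact analytic set $Z(N)$, hence locally constant there. Normalize $\psi$ to vanish on the connected subset $\Phi(\infty,X')$ of $Z(N)$.

Let $\sigma$ be the coordinate on $\PP^1$, and define a function on $\mathcal D$ by
\begin{equation}\label{cauchy}
h(m,\tau)=\frac1{2\pi}\int_{C_m}\frac{\omega}{\tau-\sigma}
=\frac1{2\pi}\int_{\PP^1}\frac{\gamma_m^*\omega}{\tau-\sigma}
+\frac1{2\pi}\sum_{\tau_j\neq\infty}\frac{\int_{B_j}\omega}{\tau-\tau_j}.
\end{equation}
To see that $h$ is continuous, split the integral with a cutoff function supported near $\sigma=\tau$. One part is an integral over a holomorphically varying graph. The other is the integral of a continuous form over a continuous family of cycles.

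Suppose $C_m=C_{x,\lambda}$, and write $\gamma_m^*\omega=\sqrt{-1}\,a\,d\sigma\wedge d\bar\sigma$. Then $\psi\circ\gamma_m$ vanishes at $\infty$, and $\partial_{\bar\sigma}(\psi\circ\gamma_m)=\lambda a$. The Cauchy--Pompeiu formula gives $\psi(\gamma_m(\tau))=\lambda h(m,\tau)$. By continuity this holds on all of $\mathcal D$. On the open subset of $\mathcal D$ where $\gamma_m(\tau)\in U$, put
$$\Theta(m,\tau)=h(m,\tau)-\partial_\tau(\phi\circ\gamma_m)(\tau).$$
This function is continuous, and it equals $\lambda^{-1}\theta(\gamma_m(\tau))$ where $\lambda\neq0$. Since $\M$ is normal, $\Theta$ is holomorphic.

\ms\emph{Step 3: a quotient.}
Call two points of $\M$ equivalent if they have the same $\lambda$, the same map $\gamma_m$, the same finite bubble points, and the same masses $\int_{B_j}\omega$ at these points. For $\tau_0\in\C$ and $U$ as above, the set
$$\{m\in\M:(m,\tau_0)\in\mathcal D,\ \gamma_m(\tau_0)\in U\}$$
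is open and saturated, and these sets cover $\M$. On such a set, $\lambda$ and the Taylor coefficients at $\tau_0$ of $\gamma_m$ and $\Theta(m,\cdot)$ are holomorphic functions of $m$. By (\ref{cauchy}) and the positivity of the masses, two points are equivalent exactly when all these functions agree on them.

The relation is closed. Indeed, given two convergent sequences of pairwise equivalent points, choose $\tau_0$ which is a bubble point of neither limit, and use the functions above. Since the relation preserves the proper function $\lambda$, it is proper.

Cartan's theorem \cite{Cartan} says that the quotient of a reduced complex space by a proper equivalence relation is a complex space if, locally on the quotient, invariant holomorphic functions separate the classes. We obtain a complex space $\Q$, proper over $\C$. Over $\C^*$ the map $m\mapsto(\gamma_m(0),\lambda)$ induces a proper holomorphic bijection onto the manifold $X\times\C^*$, hence an isomorphism. By Step 1, its inverse is meromorphic on $X\times\C$.

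The torus $T_\C$ acts on $\M$. So do the translations $\gamma(\tau)\mapsto\gamma(\tau+b)$ and the dilations $(\lambda,\gamma(\tau))\mapsto(g\lambda,\gamma(\tau/g))$. All three actions descend to $\Q$. On $X\times\C^*$ the translations are the flow of $\tN$, and the dilations are the given $\C^*$-action. Hence a resolution $\X$ of $\Q$ is a model satisfying (a) and (b).

\ms\emph{Step 4: the open set.}
Let $W\subset\X$ be the preimage of the set of classes for which $0$ is not a bubble point. It is open and $\C^*$-invariant, and (R1) holds with $e=\gamma_m(0)$. A class fixed by all translations has no finite bubble point. Hence $W$ contains the zeros of $\tN$.

Let $(x_k,\lambda_k)$ be as in (R2), and choose points $m_k\in\M$ above them. We may assume $x_k\to x$ and $m_k\to m$. Every point of $C_m$ over $\tau=0$ is a limit of points $(\tau_k,\gamma_{m_k}(\tau_k))$ with $\tau_k\to0$. By equicontinuity it equals $(0,x)$, so $0$ is not a bubble point of $m$. As $\X\to\Q$ is proper, (R2) follows.
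\end{proof}

The closure of $Y_i\times\C^*$ in $\X$ is an irreducible component of the zero set of $S$. Let $\X_i$ be its resolution. This is a model of $Y_i$ which maps to $\X$. It inherits (a), (b) and (c), the rescaling being the preimage of $W$. In particular, each $N|_{Y_i}$ has a rescaling.

\section{The Main Result}

We first use $\X$ to split a filtration. Let $\R(X)$ be the cohomology of $A(X)[u]$ with differential $\dbar-i_N-u\,i_S$. Let $F_kA(X)[u]$ be the subcomplex spanned by the $u^bA^{p,q}(X)$ with $p+b\le k$, and let $F_k\R(X)$ be the image of its cohomology. On $\X$ put
$$E_k=\bigoplus_{b\ge0}u^bA(\X)_{k-b}.$$
Since $i_S$ lowers the weight by one, $E_k$ is a complex with differential $\dbar-i_{\tN}-u\,i_S$. Restriction $r:E_k\to A(X)[u]$ is a cochain map. Let $G^k\R(X)$ be the image of $H^*(E_k)$.

\begin{Prop}\label{split}
The maps from $H^*(E_k)$ and $H^*(F_kA(X)[u])$ to $\R(X)$ are injective, and
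$$\R(X)=F_{k-1}\R(X)\oplus G^k\R(X)$$
for all $k$. The subspaces $F_k\cap G^k$ make $\R(X)$ a graded $\C[u]$-algebra isomorphic to $\HH_S(X)$.
\end{Prop}

\begin{proof}
By Theorem \ref{exist}(a), resolving a graph gives a model with proper morphisms to $\X$ and to $X\times\C$. Proposition \ref{log} then gives an $S^1$-equivariant isomorphism
$$H^q(\X,\Omega^p_{\X/\C})\cong H^{p,q}(X)\otimes\OO(\C),$$
compatible with $r$. The part of weight $l$ is $\lambda^{p-l}H^{p,q}(X)$ if $p\ge l$, and it is zero if $p<l$.

Now consider the composite
\begin{equation}\label{key}
E_k\stackrel{r}{\longrightarrow}A(X)[u]\longrightarrow A(X)[u]/F_{k-1}=\bigoplus_{p+b\ge k}u^bA^{p,*}(X).
\end{equation}
Filter both ends by $p$. The filtrations are finite, and the graded differential is $\dbar$. By the previous paragraph, (\ref{key}) is a quasi-isomorphism on the graded pieces. So it is a quasi-isomorphism.

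Hence $H^*(E_k)$ injects into $\R(X)$, and the second arrow of (\ref{key}) is surjective on cohomology. The long exact sequence now shows that $H^*(F_{k-1}A(X)[u])$ injects as well, with image complementary to $G^k$. Since $i_N$ lowers $F$, it follows that
$$F_k\R(X)/F_{k-1}\R(X)=H_S^{k,*}(X).$$

Multiplication by $\lambda$ maps $E_{k+1}$ to $E_k$, so $G$ is decreasing. Also $F$ is exhaustive and $F_{-1}=0$. Therefore $\R(X)$ is the direct sum of the spaces $F_j\cap G^j$. Those with $j\le k$ span $F_k$, and those with $j\ge k$ span $G^k$. Both filtrations are multiplicative and $u\in F_1\cap G^1$, which gives the last assertion.
\end{proof}

The same proof applies to $Y_i$ and $\X_i$. There $S=0$, and the variable $u$ may be kept or omitted. Omitting it, we get an algebra isomorphism
\begin{equation}\label{splitY}
H^*(Y_i,N)\cong H^{*,*}(Y_i).
\end{equation}

Let $W_i\subset\X_i$ be the rescaling. The complex $K(\X_i)$ is exact outside the zero set of $\tN$, which is a closed set contained in $W_i$. By the Mayer--Vietoris sequence, $H^*(\X_i)_k=H^*(W_i)_k$. Consequently $r$ is injective on $H^*(W_i)_k$, and under (\ref{splitY}) its image is
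\begin{equation}\label{GY}
G^kH^*(Y_i,N)=\bigoplus_{j\ge k}H^{j,*}(Y_i).
\end{equation}
By Proposition \ref{unique}, the same holds for every rescaling of $N|_{Y_i}$.

Using Proposition \ref{restrict}, define the \emph{local filtration} by
$$G^pH^s(X,V)=\bigoplus_i G^{p-\nu_i}H^s(Y_i,N).$$
It depends only on the germ of $V$ along $Z$ and on the number $c$ used to define the $\nu_i$. Let $\C_S$ denote $\C$ with $\C[\ft]$ acting by evaluation at $S$.

\begin{Th}\label{main}
Let $V=S+N$ be any holomorphic vector field with zeros on a connected compact K\"ahler manifold $X$. Then each $N|_{Y_i}$ has a rescaling, and for any choice of rescalings $W_i$ the following hold.

\ms $(1)$ There is an isomorphism of filtered algebras
$$\big(H^*(X,V),F\big)\cong H_T^{*,*}(X)\otimes_{\C[\ft]}\C_S,$$
where the right side is filtered by holomorphic degree.

\ms $(2)$ The local filtration is opposite to the Carrell--Lieberman filtration. That is, for all $p$ and $s$,
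$$H^s(X,V)=F_{p-1}H^s(X,V)\oplus G^pH^s(X,V).$$

\ms $(3)$ For all $p$ and $q$,
$$H^q(X,\Omega^p_X)\cong\frac{G^pH^{q-p}(X,V)}{G^{p+1}H^{q-p}(X,V)}\cong\bigoplus_i H^{q-p}(W_{i,0})_{p-\nu_i}.$$
If $V$ is nilpotent, these are isomorphisms of bigraded algebras.
\end{Th}

\begin{proof}
Setting $u=1$ gives exact sequences of complexes
$$0\to F_{p-1}A(X)[u]\stackrel{u-1}{\longrightarrow}F_pA(X)[u]\to F_pA(X)\to0,$$
where the last term has differential $\dbar-i_V$. There is a similar sequence without the filtration. By Proposition \ref{split}, the cohomology groups of the first two terms are subspaces of the graded module $\R(X)$, on which $u-1$ is injective. Hence $H^*(X,V)=\R(X)/(u-1)$, and $F_pH^*(X,V)$ is the image of $F_p\R(X)$. Together with Propositions \ref{split} and \ref{morse}(1), this proves (1).

Since $\X_i$ maps to $\X$, the restriction $\R(X)\to\R(Y_i)$ preserves both $F$ and $G$. So it preserves the gradings of Proposition \ref{split}. Setting $u=1$, we obtain a commutative diagram
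$$\begin{array}{ccc}
H^*(X,V)&\cong&\HH_S(X)/(u-1)\\
\downarrow&&\downarrow\\
\bigoplus_iH^*(Y_i,N)&\cong&\bigoplus_iH^{*,*}(Y_i).
\end{array}$$
The vertical maps are restrictions, and they are isomorphisms by Proposition \ref{restrict}. By (\ref{GY}), the diagram identifies $H^*(X,V)/G^p$ with $\bigoplus_i\bigoplus_{j\le p-1-\nu_i}H^{j,*}(Y_i)$. Proposition \ref{morse}(2) says that $F_{p-1}$ maps isomorphically onto this space. This proves (2).

By (2), we have $F_p/F_{p-1}\cong F_p\cap G^p\cong G^p/G^{p+1}$. Theorem \ref{CL} then gives the first isomorphism in (3). Since $r$ is injective on each $H^*(W_i)_k$ and $r\lambda=r$, the map $\lambda$ in (\ref{les}) is injective. Thus
$$H^s(W_{i,0})_k\cong G^kH^s(Y_i,N)/G^{k+1}H^s(Y_i,N),$$
which gives the second isomorphism. If $V$ is nilpotent, then $Y=X$ and there is no shift, so all these maps respect products.
\end{proof}

\begin{Rem}
Suppose $N=0$. Then $Y=Z$, and $Y_i\times\C$ is a rescaling with $H^s(W_{i,0})_k=H^{k,k+s}(Y_i)$. Part (3) becomes the formula
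$$H^{p,q}(X)\cong\bigoplus_iH^{p-\nu_i,q-\nu_i}(Y_i)$$
of \cite{CS,Fujiki2}. When $T$ is a circle, part (1) and the sum of these formulas over $q-p=s$ give the main theorem of \cite{CKP}.
\end{Rem}

\begin{Cor}\label{onezero}
If $V$ has an isolated zero $z$ with nilpotent linear part, then $V$ is nilpotent and $Z=\{z\}$.
\end{Cor}

\begin{proof}
The linear part of $S$ at $z$ vanishes, so $Y=X$ and $S=0$. By Theorem \ref{main}(1), the algebra $H^0(X,V)\cong\bigoplus_pH^{p,p}(X)$ has no idempotents other than $0$ and $1$. A disconnection of $Z$ would give one.
\end{proof}

For projective $X$, the connectedness of $Z$ in this situation is a theorem of Horrocks \cite{Horrocks}.

\section{Examples}

To apply Theorem \ref{main} one needs only a rescaling, and not the model $\X$. The following test says that a weighted cone will do if the leading term of $N$ vanishes only along its vertex. The proof uses Zalcman's rescaling argument \cite{Zalcman}.

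\begin{Prop}\label{test}
Let $W$ be a model satisfying \textup{(R1)}. Suppose each zero of $N$ has a neighbourhood $U$ with coordinates $x_i$, holomorphic functions $f_1,\dots,f_m$ and positive integers $a_1,\dots,a_m$ such that:

\ms $(i)$ the functions $y_j=\lambda^{-a_j}f_j$ are holomorphic on $e^{-1}(U)$;

\ms $(ii)$ the map $(e,\lambda,y):e^{-1}(U)\to U\times\C\times\C^m$ is proper;

\ms $(iii)$ the functions $\tN x_i$ and $\tN y_j$ have no common zero with $y\neq0$.

\ms Then $W$ is a rescaling of $N$.
\end{Prop}

\begin{proof}
Let $(\xi_k,\lambda_k)$ be a sequence as in (R2), and put $\xi_k(t)=\exp(tN)\xi_k$. We may assume that $\xi_k$ converges to a zero of $N$, with neighbourhood $U$ as above. By equicontinuity there is $\delta>0$ such that, for large $k$, the point $\xi_k(t)$ stays in a fixed compact subset of $U$ when $|t|\le R_k=\delta/|\lambda_k|$. Put $\rho=\max_j|f_j|^{1/a_j}$. By (ii), it suffices to show that $R_k\rho(\xi_k)$ is bounded.

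Suppose it is not. Then along a subsequence
$$M_k=\max_{|t|\le R_k}(R_k-|t|)\,\rho(\xi_k(t))\to\infty.$$
Let the maximum be attained at $t_k$, and put $\rho_k=\rho(\xi_k(t_k))$. The numbers $\rho_k$ are bounded, and $\max_j|y_j|^{1/a_j}=1$ at the points $w_k=(\xi_k(t_k),\rho_k)$. By (ii) we may assume $w_k\to w$, where $y(w)\neq0$.

The trajectory of $\tN$ through $w_k$ is $\tau\mapsto(\xi_k(t_k+\tau/\rho_k),\rho_k)$. For $|\tau|\le M_k/2$, the choice of $t_k$ gives $\rho\le2\rho_k$ along it. So the $x_i$ and $y_j$ are uniformly bounded on discs whose radii tend to infinity. By Cauchy's estimate, all $\tN x_i$ and $\tN y_j$ vanish at $w$. This contradicts (iii).
\end{proof}

\begin{Ex}[Projective manifolds]\label{proj}
Let $X$ be projective. Embed it in $\PP(E)$ so that $N$ is induced by an endomorphism of $E$ with $N^{d+1}=0$. Let $P$ be the space of $E$-valued polynomials in $\tau$ of degree at most $d$ with nonzero constant term, up to scalars. Let $W'\subset P\times\C$ be the closure of the set of points
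$$\big([\exp(\tau N/\lambda)v],\lambda\big),\qquad[v]\in X,\ \lambda\neq0.$$
Over the chart where a linear form $\ell$ is nonzero, $W'$ is embedded by $e$, $\lambda$ and the functions
$$\lambda^{-k}\,\ell'(N^kv)/\ell(v),\qquad 1\le k\le d,$$
where $\ell'$ runs through a basis of $E^*$. Thus $W'$ is the deformation to the normal cone of $Z(N)$ in which the entries of $N^kv$ have weight $k$. The field $\tN$ is $d/d\tau$, which vanishes on $P$ only at the constant polynomials. By Proposition \ref{test}, a resolution of $W'$ is a rescaling.

This cone can be very singular. On a $\PP^1$-bundle, a nilpotent field may have the local form $N=f(b)w^2\partial/\partial w$, where $w$ is a fibre coordinate and $f$ defines any divisor in the base. Then $W'$ is locally the hypersurface $fw=\lambda y$, with $\tN w=yw$ and $\tN y=y^2$.
\end{Ex}

\begin{Ex}[Semi-quasi-homogeneous zeros]
Call a zero $z$ of $V$ \emph{semi-quasi-homogeneous} if there are coordinates $x_j$ at $z$, with positive integer weights $a_j$, such that
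$$V=\sum_{j=1}^n\big(P_j(x)+\mbox{terms of higher weight}\big)\frac{\partial}{\partial x_j}.$$
Here $P_j$ is weighted homogeneous of degree $a_j+1$, and the origin is the only common zero of the $P_j$. For example, the regular nilpotent field on $\PP^n$ has $a_j=j$ and $P_j=x_{j+1}-x_1x_j$, where $x_{n+1}=0$. The following was proved in \cite{AC1,AC2} when the weights come from a $\C^*$-action on $X$ which rescales $V$.

\begin{Prop}\label{sqh}
If $V$ has a semi-quasi-homogeneous zero, then
$$H^*(X,\C)\cong\C[x_1,\dots,x_n]/(P_1,\dots,P_n)$$
as graded algebras, where $x_j$ has degree $2a_j$.
\end{Prop}

\begin{proof}
In the coordinates $y_j=\lambda^{-a_j}x_j$ we have
$$\lambda^{-1}V=\sum_j\big(P_j(y)+\lambda Q_j(y,\lambda)\big)\frac{\partial}{\partial y_j}$$
with $Q_j$ holomorphic. For small $\lambda$ this field has no zero with $\max_j|y_j|=1$, so $z$ is isolated. The linear part of $V$ raises weights, so it is nilpotent. By Corollary \ref{onezero}, $V=N$ and $Z=\{z\}$.

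Let $U$ be the coordinate neighbourhood, and glue the manifold $\{(y,\lambda):(\lambda^{a_j}y_j)_j\in U\}$ to $X\times\C^*$. By Proposition \ref{test}, the result is a rescaling $W$. Here $W_0=\C^n$, and $K(W)/\lambda K(W)$ is the Koszul complex of the regular sequence $P_1(y),\dots,P_n(y)$. Since $y_j$ has weight $a_j$, Theorem \ref{main}(3) gives the result.
\end{proof}

More generally, suppose $Z$ is finite and each $z\in Z$ is a semi-quasi-homogeneous zero of $V|_Y$, with weights $a_j(z)$. Write $\nu(z)=\nu_i$ for $z\in Y_i$. Then Theorem \ref{main}(3) gives
$$\sum_pb_{2p}(X)\,t^p=\sum_{z\in Z}t^{\nu(z)}\prod_j\frac{1-t^{a_j(z)+1}}{1-t^{a_j(z)}}.$$
If all zeros are nondegenerate, the products are empty and this is Frankel's formula. If there is only one zero, it is the Kostant--Macdonald formula of \cite{AC2}.
\end{Ex}

\begin{Ex}[Arbitrary isolated zeros]
Even without quasi-homogeneity, a finite jet at one point determines the graded cohomology ring.

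\begin{Prop}
Let $z$ be an isolated zero of $V$ with nilpotent linear part. There is an integer $k$ with the following property. Suppose a holomorphic vector field $V'$ on a connected compact K\"ahler manifold $X'$ has, at some point and in some coordinates, the same $k$-jet as $V$ at $z$. Then $H^*(X',\C)\cong H^*(X,\C)$ as graded algebras.
\end{Prop}

\begin{proof}
Identify the two points and small neighbourhoods $U$ of them. For large $k$, the zero of $V'$ is also isolated. By Corollary \ref{onezero}, both fields are nilpotent and have no other zero. Theorem \ref{CL} gives $h^{2,0}(X)=0$, so $X$ is projective. Let $W$ be the rescaling of Example \ref{proj}, with functions $f_j=\lambda^{a_j}y_j$ as in Proposition \ref{test}.

The $f_j$ vanish simultaneously only at $z$. Hence some power of the maximal ideal of $z$ pulls back into $\lambda\OO_W$. The fields $\partial/\partial x_i$ have poles of bounded order along the finitely many components of $W_0$. So for large $k$, the difference $\lambda^{-1}(V'-V)$ is $\lambda$ times a holomorphic vector field on $e^{-1}(U)$ which annihilates $\lambda$.

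By Proposition \ref{test}, gluing $e^{-1}(U)$ to $X'\times\C^*$ gives a rescaling of $V'$. Near the special fibre, the two Koszul complexes agree modulo $\lambda$. Now apply Theorem \ref{main}(3) to both fields.
\end{proof}
\end{Ex}

\begin{Rem}\label{question}
We have not been able to decide whether every isolated zero of a nilpotent vector field on a compact K\"ahler manifold is semi-quasi-homogeneous. Theorem \ref{main} does not depend on the answer. A positive answer would make the resolution unnecessary when $Z$ is finite, and would extend the product formula above to all vector fields with finite nonempty zero set.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AC1} E. Akyildiz and J. B. Carrell, \emph{Cohomology of projective varieties with regular $SL_2$ actions}, Manuscripta Math. 58 (1987), 473--486.

\bibitem{AC2} E. Akyildiz and J. B. Carrell, \emph{A generalization of the Kostant--Macdonald identity}, Proc. Nat. Acad. Sci. U.S.A. 86 (1989), 3934--3937.

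\bibitem{ACLS} E. Akyildiz, J. B. Carrell, D. I. Lieberman and A. J. Sommese, \emph{On the graded rings associated to holomorphic vector fields with exactly one zero}, Proc. Sympos. Pure Math. 40 (1983), 55--56.

\bibitem{Barlet} D. Barlet and J. Magn\'usson, \emph{Complex Analytic Cycles I}, Springer, 2019.

\bibitem{BM} E. Bierstone and P. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997), 207--302.

\bibitem{BC} M. Brion and J. B. Carrell, \emph{The equivariant cohomology ring of regular varieties}, Michigan Math. J. 52 (2004), 189--203.

\bibitem{CKP} J. B. Carrell, K. Kaveh and V. Puppe, \emph{Vector fields, torus actions and equivariant cohomology}, Pacific J. Math. 232 (2007), 61--76; arXiv:math/0503004.

\bibitem{CL1} J. B. Carrell and D. I. Lieberman, \emph{Holomorphic vector fields and Kaehler manifolds}, Invent. Math. 21 (1973), 303--309.

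\bibitem{CL2} J. B. Carrell and D. I. Lieberman, \emph{Vector fields and Chern numbers}, Math. Ann. 225 (1977), 263--273.

\bibitem{CS} J. B. Carrell and A. J. Sommese, \emph{Some topological aspects of $\C^*$ actions on compact Kaehler manifolds}, Comment. Math. Helv. 54 (1979), 567--582.

\bibitem{Cartan} H. Cartan, \emph{Quotients of complex analytic spaces}, in Contributions to Function Theory, Tata Institute, Bombay, 1960, 1--15.

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Rev\^etements cycliques}, Lecture Notes in Math. 947, Springer, 1982, 241--250.

\bibitem{Frankel} T. Frankel, \emph{Fixed points and torsion on K\"ahler manifolds}, Ann. of Math. 70 (1959), 1--8.

\bibitem{Fujiki1} A. Fujiki, \emph{On automorphism groups of compact K\"ahler manifolds}, Invent. Math. 44 (1978), 225--258.

\bibitem{Fujiki2} A. Fujiki, \emph{Fixed points of the actions on compact K\"ahler manifolds}, Publ. RIMS 15 (1979), 797--826.

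\bibitem{HR} T. Hausel and K. Rychlewicz, \emph{Spectrum of equivariant cohomology as a fixed point scheme}, \'Epijournal G\'eom. Alg\'ebrique 9 (2025), Article 1.

\bibitem{Hironaka} H. Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975), 503--547.

\bibitem{Horrocks} G. Horrocks, \emph{Fixed point schemes of additive group actions}, Topology 8 (1969), 233--242.

\bibitem{Kirwan} F. Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}, Princeton University Press, 1984.

\bibitem{Lieberman} D. I. Lieberman, \emph{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, Lecture Notes in Math. 670, Springer, 1978, 140--186.

\bibitem{Lillywhite} S. Lillywhite, \emph{Formality in an equivariant setting}, Trans. Amer. Math. Soc. 355 (2003), 2771--2793.

\bibitem{MP} M. Musta\c{t}\u{a} and M. Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. 262 (2019), no. 1268.

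\bibitem{Prokhorov} Yu. G. Prokhorov, \emph{Automorphism groups of Fano manifolds}, Russian Math. Surveys 45 (1990), 222--223.

\bibitem{Rychlewicz} K. Rychlewicz, \emph{Variations on cohomology rings and zero schemes}, arXiv:2510.17493.

\bibitem{Steenbrink} J. Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. 31 (1976), 229--257.

\bibitem{Teleman} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000), 1--43.

\bibitem{Wlodarczyk} J. W{\l}odarczyk, \emph{Resolution of singularities of analytic spaces}, Proceedings of the G\"okova Geometry-Topology Conference 2008, 31--63.

\bibitem{Zalcman} L. Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly 82 (1975), 813--817.

\end{thebibliography}
\end{document}
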